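\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\Cl}{\operatorname{Cl}}
\newcommand{\coreg}{\operatorname{coreg}}
\newcommand{\Newt}{\operatorname{Newt}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\ini}{\operatorname{in}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\qq}{\mathbb{Q}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\kk}{\mathbb{K}}
\newcommand{\af}{\mathbb{A}}

\newtheorem{introthm}{Theorem}
\newtheorem{introcor}{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{introdef}{Definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
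\numberwithin{equation}{section}

\begin{document}

\title{Extremal log Calabi--Yau pairs of arbitrary complexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 14E30, 14J32; Secondary 14E05, 14M25.}

\begin{abstract}
Enwright and Figueroa proved that a log Calabi--Yau boundary of complexity zero is a convex combination of toric boundaries. We remove the hypothesis on the complexity: every log Calabi--Yau boundary on $X$ is a convex combination of extremal ones, and these have at most $\dim X+\rho(X)-k$ components, where $k$ is their coregularity. We classify the extremal pairs of complexity less than one and determine the coefficients of those of complexity one. We also show that a pair of birational complexity less than one has a crepant model on a generalized Bott tower. The bound on the number of components and this last threshold are optimal.
\end{abstract}

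\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The ground field $\kk$ is algebraically closed of characteristic zero, and boundaries have rational coefficients.

For a normal projective variety $X$, let $\rho(X)$ be the rank of its group of Weil divisors modulo algebraic equivalence. For a divisor $B$, let $|B|$ be the sum of its coefficients and $\#B$ the number of its components. A log pair $(X,B)$ has \textit{complexity}
\[
c(X,B)=\dim X+\rho(X)-|B|.
\]
Its \textit{birational complexity} is the infimum of the complexities of its projective crepant models with effective boundary. Our starting point is the following work of Brown, McKernan, Svaldi and Zong, and of Enwright and Figueroa.

\begin{introthm}[{\cite[Theorem 1.2, Corollary 1.3]{BMSZ18}, \cite[Theorem 2]{EF24}}]\label{thm:known}
Let $(X,B)$ be a log Calabi--Yau pair.
\begin{enumerate}
\item We have $c(X,B)\geq 0$, and $X$ is toric if $c(X,B)<1$.
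\item If $c(X,B)=0$, then $B$ is a convex combination of toric boundaries.
\end{enumerate}
\end{introthm}

The log Calabi--Yau boundaries on $X$ form a convex set on which the complexity is an affine function. Part (2) describes the extreme points of the face where this function vanishes. In this article we study the extreme points of the whole set.

\begin{introdef}
A projective log canonical pair $(X,B)$ is \textit{extremal} if we cannot write $B=\frac12(B'+B'')$ with distinct log canonical pairs $(X,B')$ and $(X,B'')$ such that $K_X+B'\equiv K_X+B''$.
\end{introdef}

The \textit{coregularity} $\coreg(X,B)$ is the smallest dimension of a log canonical center on a dlt modification. It is $\dim X$ for a klt pair. Our main theorem has no hypothesis on the complexity, and it only requires $-(K_X+B)$ to be nef.

\begin{introthm}\label{thm:main}
Let $(X,B)$ be a projective log canonical pair with $-(K_X+B)$ nef.
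\begin{enumerate}
\item There are extremal pairs $(X,\Delta_1),\dots,(X,\Delta_r)$ with $K_X+\Delta_i\equiv K_X+B$, and positive rational numbers $b_1,\dots,b_r$ of sum one, such that $B=\sum_{i=1}^r b_i\Delta_i$.
\item If $(X,B)$ is extremal, then
\[
\#B\leq \dim X+\rho(X)-\coreg(X,B).
\]
Equivalently, $c(X,B)\geq \coreg(X,B)+|\lceil B\rceil-B|$.
\end{enumerate}
\end{introthm}

Equality occurs in every dimension $n\geq2$ and every coregularity (Example~\ref{ex:sharp}). If $c(X,B)=0$, the theorem forces each $\Delta_i$ to be reduced and of complexity zero. Such a boundary is toric by \cite{BMSZ18}, so we recover Theorem~\ref{thm:known}(2).

The closest earlier result is due to Moraga \cite[Theorem 3.1]{Mor26}. He considers the log Calabi--Yau boundaries of \emph{minimal} complexity on a \emph{klt Fano} variety, and shows that they are convex combinations of extremal ones with at most $\dim X+\rho(X)$ components. He also shows that the index, the coregularity and the number of fractional components of these extremal boundaries are bounded by functions of the complexity. Theorem~\ref{thm:main} drops the minimality, the Fano hypothesis and the Calabi--Yau hypothesis. It improves the number of components by the coregularity, and it gives the explicit bound $\coreg(X,B)\leq c(X,B)$. Moraga's bound on the index does not extend to this generality, as Theorem~\ref{thm:less-than-one} shows.

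The main step of the proof is Proposition~\ref{prop:rigidity}. On a dlt model, it says that a numerically trivial divisor supported on the boundary contains either all minimal log canonical centers or none of them.

\subsection{Complexity at most one}
In the range $c(X,B)<1$ of Theorem~\ref{thm:known}(1), the extremal pairs can be listed.

\begin{introdef}
Let $X$ be a projective variety with a toric boundary $D_1+\dots+D_N$, and let $x_1,\dots,x_N$ be the corresponding Cox coordinates. A \textit{monic boundary of degree} $d\geq1$ is a divisor
\[
D_1+\dots+D_{N-1}+\tfrac1d\,C,
\]
where $C$ is a prime divisor whose equation contains the monomial $x_N^d$. Any toric boundary of $X$, in any order, may be used.
\end{introdef}

The monic boundaries of degree one are the toric boundaries.

\begin{introthm}\label{thm:less-than-one}
The extremal log Calabi--Yau pairs of complexity less than one are exactly the toric varieties with a monic boundary. A monic boundary of degree $d$ has complexity $1-\frac1d$.
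\end{introthm}

This gives a sharp stability statement for Theorem~\ref{thm:known}(2).

\begin{introcor}\label{cor:stability}
Let $(X,B)$ be a log Calabi--Yau pair of complexity $c<1$. In every decomposition as in Theorem~\ref{thm:main}, the monic boundaries have total weight at least $1-c$. Those of degree at most $d$ have total weight at least $1-\frac{d+1}{d}c$. In particular, the toric boundaries have total weight at least $1-2c$.
\end{introcor}

Each of these bounds is attained whenever it is nonnegative (Example~\ref{ex:stability}). At complexity one, we determine the possible coefficients.

\begin{introthm}\label{thm:one}
Let $(X,B)$ be an extremal log Calabi--Yau pair of complexity one. Then either $B$ is reduced, or it has exactly two fractional components, with coefficients $\frac1d$ and $1-\frac1d$ for an integer $d\geq2$. If $X$ is not toric, then $2(K_X+B)\sim0$.
\end{introthm}

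\begin{introcor}\label{cor:one}
On a non-toric variety, every log Calabi--Yau boundary of complexity one is a convex combination of log Calabi--Yau boundaries of complexity one and index at most two, each with at most two fractional components.
\end{introcor}

Enwright, Li and Y\'a\~nez proved that such a variety carries a reduced boundary of complexity one and index at most two \cite[Theorem 3]{ELY25}, and we use their description of its Cox ring. Reduced boundaries do not suffice in Corollary~\ref{cor:one}, and every $d$ occurs in Theorem~\ref{thm:one} (Example~\ref{ex:one}).

\subsection{Crepant birational models}
A \textit{generalized Bott tower} is a variety obtained from a point by repeatedly projectivizing direct sums of line bundles. Enwright and Figueroa applied their decomposition to show that a log Calabi--Yau pair of birational complexity zero has a crepant model of complexity zero on such a tower \cite[Theorem 3]{EF24}. We extend this to the largest possible range.

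\begin{introthm}\label{thm:bott}
Let $(X,B)$ be an $n$-dimensional log Calabi--Yau pair of birational complexity $c<1$. Then $(X,B)$ is crepant birational to a log Calabi--Yau pair $(Y,B_Y)$ such that
\begin{enumerate}
\item $Y$ is a generalized Bott tower, and
\item $c(Y,B_Y)\leq(2n+1)c$.
\end{enumerate}
\end{introthm}

For $c=1$, conclusion (1) fails in every dimension $n\geq3$ (Example~\ref{ex:bott}). The proof differs from the one in \cite{EF24}. We construct the fan of $Y$ directly, inside the zonotope spanned by the rays of a toric model of $X$.

\section{Preliminaries}

This section fixes notation and states the results that we quote. Those proved over $\mathbb{C}$ hold over $\kk$ by the Lefschetz principle.

\subsection{Log pairs}\label{subsec:pairs}
We follow the terminology of \cite{KM98,Kol13}. A \textit{log Calabi--Yau pair} is a projective lc pair with $K_X+B\equiv0$. Its \textit{index} is the least $m\geq1$ with $m(K_X+B)\sim0$. A component of $B$ is \textit{fractional} if its coefficient is less than one. We use adjunction and inversion of adjunction for log canonicity \cite{Kaw07} freely.

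Every lc pair $(X,B)$ has a dlt modification $\pi\colon(Y,B_Y)\to(X,B)$ \cite[Corollary 1.36]{Kol13}. This is a crepant projective birational morphism from a $\qq$-factorial dlt pair whose exceptional divisors lie in $\lfloor B_Y\rfloor$. The coregularity does not depend on its choice \cite{dFKX17}. If $\pi$ has $e$ exceptional divisors, then \cite[Lemma 2.41]{EF24} gives
\begin{equation}\label{eq:dlt}
\rho(Y)=\rho(X)+e,\qquad \#B_Y=\#B+e,\qquad c(Y,B_Y)=c(X,B).
\end{equation}
As $Y$ is $\qq$-factorial, $\rho(Y)$ is the dimension of $N^1(Y)_\qq$.

We recall some facts about a dlt pair $(Y,B)$ \cite[Theorems 4.16 and 4.19]{Kol13}. Its lc centers are the irreducible components of the intersections of components of $\lfloor B\rfloor$. At the generic point of an lc center, the pair is log smooth and $B$ is reduced. Each component $S$ of $\lfloor B\rfloor$ is normal. The pair $(S,B_S)$ given by adjunction is dlt, and its lc centers are those of $(Y,B)$ that are properly contained in $S$.

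\begin{theorem}[{\cite[Theorem 1.1]{FS23}; see also \cite{Bir24}}]\label{thm:connected}
Let $(Y,\Gamma)$ be a projective pair with $\Gamma\geq0$ and $-(K_Y+\Gamma)$ nef. If its non-klt locus is disconnected, then $(Y,\Gamma)$ is lc.
\end{theorem}

\begin{theorem}[{\cite[Corollary 1.6]{HX16}}]\label{thm:abundance}
Let $(Y,\Gamma)$ be an lc pair and let $Y\to X$ be a projective morphism. If $K_Y+\Gamma\equiv_X0$, then $K_Y+\Gamma\sim_{\qq,X}0$.
\end{theorem}

In particular, a log Calabi--Yau pair satisfies $K_X+B\sim_\qq0$.

\subsection{Initial forms}
Let $w\in\qq^k$ and let $h\in\kk[x_1,\dots,x_k]$ be nonzero. We write $|w|=\sum w_i$. We write $w(h)$ for the least $w$-weight of a monomial of $h$, and $\ini_w h$ for the sum of the terms of that weight. The Newton polytope of $h$ is $\Newt(h)$. The next lemma is a standard degeneration argument.

\begin{lemma}\label{lem:initial}
Let $w\in\qq_{>0}^k$, let $h_j$ be nonzero polynomials, and let $b_j\geq0$ be rational numbers with $\sum b_jw(h_j)=|w|$.
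\begin{enumerate}
\item The pair $(\af^k,\sum b_j\dv h_j)$ is lc at the origin if and only if $(\af^k,\sum b_j\dv\ini_wh_j)$ is lc.
\item Suppose that these conditions hold, and that the $x_i$ and $h_j$ are homogeneous for a grading by an abelian group $K$. Then $\sum b_j\deg h_j=\sum\deg x_i$ in $K_\qq$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that $w$ is integral. Put $\tilde h_j=t^{-w(h_j)}h_j(t^{w_1}x_1,\dots,t^{w_k}x_k)$. The birational morphism $(x,t)\mapsto(t^{w_1}x_1,\dots,t^{w_k}x_k,t)$ has Jacobian $t^{|w|}$. Hence it is crepant from
\[
\Big(\af^{k+1},\dv t+\sum b_j\dv\tilde h_j\Big)\quad\text{to}\quad\Big(\af^{k+1},\dv t+\sum b_j\dv h_j\Big).
\]
It maps $\{t=0\}$ to the origin, so adjunction to $\{t=0\}$ proves the forward implication in (1). Conversely, if the initial pair is lc, then the source is lc near $\{t=0\}$. It is therefore lc at a general point of the $t$-axis, where the morphism is an isomorphism. This proves (1).

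For (2), let $\xi\colon K\to\qq$ be a homomorphism. For small $|\epsilon|$, the monomial valuation with weights $w_i+\epsilon\,\xi(\deg x_i)$ has log discrepancy $\epsilon\,\xi(\sum\deg x_i-\sum b_j\deg h_j)$ with respect to the initial pair. This is nonnegative for both signs of $\epsilon$, so it vanishes.
\end{proof}

\subsection{Cox rings}
Let $X$ be a variety of Fano type, for instance a projective toric variety. Its Cox ring $R$ is a finitely generated normal domain of dimension $N=\dim X+\rho(X)$, graded by $\Cl(X)$; see \cite{ADHL15} for background. Taking degrees against an ample class gives a positive grading. The homogeneous elements of nonzero degree thus generate a maximal ideal $\mathfrak m$, which defines the \textit{vertex} of $\Spec R$. Each prime divisor on $X$ has a homogeneous equation in $\mathfrak m$.

\begin{lemma}[{\cite[Lemma 2.56]{ELY25}, \cite[Lemma 4.2]{Mor26}; cf.\ \cite{KO15}}]\label{lem:cox}
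Let $X$ be of Fano type. Let $B=\sum a_jB_j\geq0$ satisfy $K_X+B\sim_\qq0$, and let $f_j$ be the equation of $B_j$. Then $(X,B)$ is lc if and only if $(\Spec R,\sum a_j\dv f_j)$ is lc.
\end{lemma}

Because the grading is positive, it is enough to check the last condition at the vertex.

\begin{theorem}[{\cite[Theorem 2]{ELY25}}]\label{thm:ELY}
Let $(X,B)$ be a log Calabi--Yau pair with $c(X,B)<2$. Then $X$ is of Fano type, and $\Spec R$ has at worst a compound Du Val singularity at the vertex.
\end{theorem}

Suppose in addition that $X$ is not toric, so that $R$ is not a polynomial ring. By the graded Nakayama lemma, $R=\kk[x_0,\dots,x_N]/(F)$, where the $x_i$ and $F$ are homogeneous and $F$ has multiplicity at least two at the origin. By \cite[Proposition 3.3.3.2]{ADHL15},
\begin{equation}\label{eq:canonical}
[K_X]=\deg F-\sum_{i=0}^N\deg x_i\quad\text{in }\Cl(X).
\end{equation}

\subsection{Toric geometry}
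Let $X$ be a projective toric variety with toric boundary $\Delta=D_1+\dots+D_N$. Let $v_1,\dots,v_N$ be the primitive generators of its rays in the cocharacter lattice $\Lambda$. Then $R=\kk[x_1,\dots,x_N]$. The \textit{linear part} of $f\in\mathfrak m$ is its class in $\mathfrak m/\mathfrak m^2$.

Homogeneous elements with independent linear parts extend to a system $y_1,\dots,y_N$ of homogeneous generators of $R$. After reordering, $x_i\mapsto y_i$ is a graded automorphism of $R$. It induces an automorphism of $X$, which is the $\operatorname{Proj}$ of the section ring of an ample class. Thus the $y_i$ are the Cox coordinates of another toric boundary. We make such changes of coordinates without further comment.

\begin{lemma}\label{lem:discrepancy}
Let $(X,B=\sum a_jB_j)$ be a log Calabi--Yau pair with $X$ toric, and let $f_j$ be the equation of $B_j$. For $u\in\qq^N$, put
\[
A(u)=|u|-\sum_ja_j\,u(f_j).
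\]
Then $A(u)\geq0$. If $v=\sum u_iv_i$ is a primitive vector of $\Lambda$, then $A(u)$ is the log discrepancy of the toric divisor $E_v$ with respect to $(X,B)$.
\end{lemma}

\begin{proof}
For sufficiently divisible $m$, the Laurent polynomial $\varphi=\prod f_j^{ma_j}/(x_1\cdots x_N)^m$ has degree zero. It is therefore a linear combination of characters $\prod x_i^{\langle\mu,v_i\rangle}$, and $\dv\varphi=m(B-\Delta)$. We have $-mA(u)=u(\varphi)=\min_\mu\langle\mu,v\rangle$, where $\mu$ runs over the characters occurring in $\varphi$. If $v$ is primitive, this minimum is the order of $\varphi$ along $E_v$. Since $E_v$ is an lc place of $(X,\Delta)$, the second assertion follows. The first follows by scaling when $v\neq0$, and $A(u)=0$ when $v=0$.
\end{proof}

\section{Extremal pairs}

Here we prove Theorem~\ref{thm:main}. We first translate extremality into linear algebra on a dlt modification, and then bound the number of relations among the components of the boundary.

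\subsection{A criterion for extremality}
For boundaries of minimal complexity on varieties of Fano type, the forward implication below is \cite[Lemma 5.2]{Mor26}.

\begin{lemma}\label{lem:criterion}
Let $\pi\colon(Y,B_Y)\to(X,B)$ be a dlt modification of a projective lc pair. Then $(X,B)$ is extremal if and only if the fractional components of $B_Y$ are linearly independent in $N^1(Y)_\qq$. In particular, $(X,B)$ is extremal if and only if $(Y,B_Y)$ is.
\end{lemma}

\begin{proof}
Let $G\neq0$ be a numerically trivial $\qq$-divisor supported on the fractional components. Its support contains no lc center, so $(Y,B_Y\pm\epsilon G)$ are lc pairs for small rational $\epsilon>0$. By Theorem~\ref{thm:abundance}, the divisors $K_X+B\pm\epsilon\pi_*G$ are $\qq$-Cartier and pull back to $K_Y+B_Y\pm\epsilon G$. Thus $(X,B\pm\epsilon\pi_*G)$ are lc and $\pi_*G\equiv0$. No component of $G$ is exceptional, so $\pi_*G\neq0$ and $(X,B)$ is not extremal.

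Conversely, suppose that $B=\frac12(B'+B'')$ as in the definition. Then $B'$ and $B''$ are supported on $\Supp B$. Log discrepancies are affine in the boundary, so every lc place of $(X,B)$ is an lc place of $(X,B')$. Hence the nonzero numerically trivial divisor $\pi^*(B'-B)$ is supported on the fractional components of $B_Y$.
\end{proof}

\subsection{Relations among boundary components}
When $K_Y+B\sim_\qq0$ and $G\sim_\qq0$, the following proposition can also be deduced from Ambro's theorem that a nonempty non-lc locus of a Calabi--Yau pair meets every lc center \cite{Amb14}.

\begin{proposition}\label{prop:rigidity}
Let $(Y,B)$ be a projective dlt pair with $-(K_Y+B)$ nef. Let $G\equiv0$ be a $\qq$-Cartier $\qq$-divisor with $\Supp G\subset\Supp B$. If $\Supp G$ contains an lc center of $(Y,B)$, then it contains every minimal lc center.
\end{proposition}

\begin{proof}
We use induction on $\dim Y$. We claim that each component $S$ of $\lfloor B\rfloor$ is of one of the following two types:
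\begin{enumerate}
\item[(I)] every minimal lc center contained in $S$ lies in $\Supp G$;
\item[(II)] no lc center contained in $S$ lies in $\Supp G$.
\end{enumerate}
This is clear if $S\subset\Supp G$ or if $S$ is itself minimal, and so it holds when $\dim Y=1$. Otherwise, put $G_S=G|_S$. For small $\epsilon$, the divisors $B_S\pm\epsilon G_S$ are the differents of the effective divisors $B-S\pm\epsilon G$, so they are effective. Thus $\Supp G_S\subset\Supp B_S$. The pair $(Y,B)$ is log smooth at the generic point of each lc center. Hence an lc center properly contained in $S$ lies in $\Supp G_S$ exactly when it lies in $\Supp G$. The claim now follows from the inductive hypothesis for $(S,B_S)$ and $G_S$.

Two components of $\lfloor B\rfloor$ that meet have a minimal lc center in common. Components of different types are therefore disjoint.

Suppose that the proposition fails for $(Y,B)$. Some minimal lc center is not contained in $\Supp G$, so there is a component $S_2$ of type (II). Fractional components contain no lc center, so $\Supp G$ contains a component $S_1$ of $\lfloor B\rfloor$. It is of type (I). After changing the sign of $G$, we may assume that $S_1$ has positive coefficient in $G$.

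For small $\epsilon>0$, the divisor $\Gamma=B+\epsilon G$ is effective, and $-(K_Y+\Gamma)$ is nef. The non-klt locus of $(Y,\Gamma)$ lies in $\lfloor B\rfloor$ and contains both $S_1$ and $S_2$, so it is disconnected. However, $S_1$ has coefficient greater than one in $\Gamma$. This contradicts Theorem~\ref{thm:connected}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $V$ be the space of numerically trivial $\qq$-Cartier $\qq$-divisors supported on $\Supp B$. Let $P\subset B+V_\rr$ be the set of effective divisors $B'$ such that $(X,B')$ is lc. It is bounded, and a log resolution of $(X,\Supp B)$ shows that it is defined by finitely many rational linear inequalities. So $P$ is a rational polytope, and $B$ is a rational convex combination of its vertices. If a vertex is written as $\frac12(B'+B'')$ as in the definition of extremality, then $B',B''\in P$, which is impossible. This proves (1).

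For (2), Lemma~\ref{lem:criterion} and \eqref{eq:dlt} allow us to assume that $(X,B)$ is $\qq$-factorial and dlt, and that its fractional components are independent in $N^1(X)_\qq$. Then
\[
\dim V\geq\#B-\rho(X).
\]
Put $n=\dim X$ and $k=\coreg(X,B)$. It suffices to show that $\dim V\leq n-k$.

If $(X,B)$ is klt, then $V=0$. Otherwise, let $Z$ be an lc center of dimension $k$. It is minimal, and it lies on exactly $n-k$ components of $B$. Suppose that $G\in V$ has coefficient zero along these components. By Proposition~\ref{prop:rigidity}, $\Supp G$ contains no lc center. So $G$ is supported on the fractional components, and hence $G=0$. Thus $V$ embeds in $\qq^{n-k}$.
\end{proof}

\section{Complexity less than one}

We now prove Theorem~\ref{thm:less-than-one}. When $c=0$, the inequalities in the next lemma are those in Edmonds' description of a matroid polytope \cite{Edm70}.

\begin{lemma}\label{lem:rank}
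In the setting of Lemma~\ref{lem:discrepancy}, put $c=c(X,B)$. Let $J$ be a set of indices, and let $r$ be the rank of the linear parts of the $f_j$ with $j\in J$. Then $\sum_{j\in J}a_j\leq r+c$. In particular, the linear parts of all the $f_j$ have rank at least $N-2c$.
\end{lemma}

\begin{proof}
Choose coordinates such that $x_1,\dots,x_r$ span the linear parts in question. Let $u$ give weight two to these variables and weight one to the others. Then $u(f_j)\geq1$ for all $j$, and $u(f_j)\geq2$ for $j\in J$. Therefore
\[
0\leq A(u)\leq N+r-|B|-\sum_{j\in J}a_j=r+c-\sum_{j\in J}a_j.
\]
For the last assertion, take all indices and use $|B|=N-c$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:less-than-one}]
Let $\Gamma=D_1+\dots+D_{N-1}+\frac1dC$ be monic. Since $C\sim dD_N$, we have $K_X+\Gamma\sim_\qq0$. For $w=(d+1,\dots,d+1,1)$, the equation of $C$ has initial form $x_N^d$, up to a scalar. So $(X,\Gamma)$ is lc by Lemmas~\ref{lem:initial} and~\ref{lem:cox}. Its complexity is $1-\frac1d$. If $\Gamma$ is the average of two log Calabi--Yau boundaries, then both have the form $D_1+\dots+D_{N-1}+aC$, and their numerical class forces $a=\frac1d$. Thus $(X,\Gamma)$ is extremal.

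Conversely, let $(X,B)$ be extremal of complexity $c<1$. Assume first that it is $\qq$-factorial and dlt. By Theorem~\ref{thm:known}(1), $X$ is toric. By Lemma~\ref{lem:rank}, the equations of the components of $\lfloor B\rfloor$ have independent linear parts, and the linear parts of all the $f_j$ have rank at least $N-1$. If $\lfloor B\rfloor$ has $N$ components, then it is a toric boundary and equals $B$. Otherwise, we can choose coordinates such that
\[
\lfloor B\rfloor\leq D_1+\dots+D_{N-1}\leq\lceil B\rceil.
\]

If every $f_j$ were in the ideal $(x_1,\dots,x_{N-1})$, we would have $A(1,\dots,1,0)\leq N-1-|B|<0$. So the equation of some component $C$ of $B$ contains a monomial $x_N^d$. Let $\Gamma=D_1+\dots+D_{N-1}+\frac1dC$. Then $\Gamma-B$ is numerically trivial and supported on the fractional components of $B$. Lemma~\ref{lem:criterion} gives $B=\Gamma$.

In general, let $\pi\colon(Y,B_Y)\to(X,B)$ be a dlt modification. By what we have shown, $B_Y=D_1+\dots+D_{N-1}+\frac1dC$ is monic. The morphism $\pi$ is toric for every toric boundary of $Y$, and it maps that boundary to a toric boundary of $X$ \cite[Lemma 2.33]{EF24}. This settles the case $d=1$. If $d\geq2$, the exceptional divisors are among $D_1,\dots,D_{N-1}$, and the equation of $\pi_*C$ is obtained by setting their variables equal to one. The monomial $x_N^d$ survives, because no other monomial of the same degree is divisible by it. Hence $B$ is monic.
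\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:stability}]
We have $c=\sum b_i\,c(X,\Delta_i)$, and all terms are nonnegative. By Theorem~\ref{thm:less-than-one}, $c(X,\Delta_i)\geq1$ unless $\Delta_i$ is monic. Likewise, $c(X,\Delta_i)\geq\frac d{d+1}$ unless $\Delta_i$ is monic of degree at most $d$. The bounds follow.
\end{proof}

\section{Complexity one}

We prove Theorem~\ref{thm:one} by reducing most cases to arrangements of hyperplanes and one quadric. By Lemma~\ref{lem:cox}, a divisor of degree $N+1$ on $\pp^N$ defines an lc pair exactly when its affine cone does.

\subsection{Hyperplanes and a quadric}

\begin{lemma}\label{lem:quadric}
Let $N\geq2$, let $Q\subset\pp^N$ be a quadric, and let $H_1,\dots,H_N$ be hyperplanes, not necessarily distinct. Put
\[
\Pi=\Big\{a\in\qq^N_{\geq0}\ \Big|\ \Big(\pp^N,Q+\sum a_jH_j\Big)\text{ is log Calabi--Yau}\Big\}.
\]
\begin{enumerate}
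\item Suppose that $H_j=\{x_j=0\}$ and $Q=\{x_0^2=q(x_1,\dots,x_N)\}$ with $q\neq0$. Then $\Pi$ is the set of rational points of $(1,\dots,1)-\frac12\Newt(q)$.
\item Suppose that $\Pi$ has an extreme point $a$ with all $a_j>0$. Then there are coordinates as in {\rm(1)}. Moreover, $q$ has a monomial $x_kx_l$ with $k\neq l$ such that $a_k=a_l=\frac12$, and all other $a_j$ equal one.
\end{enumerate}
\end{lemma}

\begin{proof}
Note that $\sum a_j=N-1$ on $\Pi$.

(1) If $a\in\Pi$, the inequalities $A(u)\geq0$ of Lemma~\ref{lem:discrepancy} say that $(1,1-a_1,\dots,1-a_N)$ lies in $\Newt(x_0^2-q)$. This gives one inclusion. For the other, by convexity it suffices to treat the point $a$ corresponding to a vertex $x_kx_l$ of $\Newt(q)$. Choose positive weights for which the initial form of $x_0^2-q$ is $x_0^2-\lambda x_kx_l$ with $\lambda\neq0$. These weights satisfy the hypothesis of Lemma~\ref{lem:initial}. If $k=l$, the initial pair has simple normal crossings. If $k\neq l$, the divisor $\sum a_j\dv x_j$ cuts out the toric boundary on the normal toric variety $\{x_0^2=\lambda x_kx_l\}$. In both cases the initial pair is lc, so $a\in\Pi$.

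(2) The $H_j$ are distinct, since otherwise we could move weight between two of them in both directions. Suppose that $Q$ contains a point of $\bigcap H_j$, say $[1:0:\dots:0]$. The boundary has multiplicity at most $N$ there, so $Q$ is smooth at this point. Its equation is $x_0\ell+q_0$, where $\ell\neq0$ and $q_0$ are forms in $x_1,\dots,x_N$. For the weights $(1,2,\dots,2)$, the initial form is $x_0\ell$. Let $L$ and $H_j'$ be the hyperplanes of $\pp^{N-1}$ defined by $\ell$ and by the equation of $H_j$. Lemma~\ref{lem:initial} shows that $a'\in\Pi$ if and only if $(\pp^{N-1},L+\sum a_j'H_j')$ is log Calabi--Yau. For $a'=a$, log canonicity forces $L\neq H'_j$ for all $j$, and the pair is extremal. It has $N+1$ components, which contradicts Theorem~\ref{thm:main}.

Thus the linear space $\bigcap H_j$ misses $Q$, so it is a point. Completing the square gives coordinates as in (1), with $q\neq0$ because $Q$ is reduced. By (1), the point $a$ corresponds to a vertex $x_kx_l$ of $\Newt(q)$. Since $a_k>0$, we have $k\neq l$.
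\end{proof}

\subsection{Coefficients and index}

\begin{proof}[Proof of Theorem~\ref{thm:one}]
A dlt modification preserves extremality, the complexity, the index and the fractional coefficients. It is not toric if $X$ is not. So we may assume that $(X,B)$ is $\qq$-factorial and dlt. Its fractional components are then independent in $\Cl(X)_\qq$.

By Theorem~\ref{thm:ELY}, $X$ is of Fano type. Write $B=\sum a_jB_j$, with equations $f_j$ in the Cox ring. We have $|B|=N-1$, and $\#B\leq N$ by Theorem~\ref{thm:main}. So either $B$ is reduced with $N-1$ components, or
\begin{equation}\label{eq:nonreduced}
\#B=N\quad\text{and}\quad\sum_{j=1}^N(1-a_j)=1.
\end{equation}
In the latter case there are at least two fractional components.

\medskip
\noindent\textit{Case 1: $X$ is not toric.}
Write $R=\kk[x_0,\dots,x_N]/(F)$, and lift the $f_j$ to homogeneous elements of the polynomial ring. By Lemma~\ref{lem:cox} and inversion of adjunction, $(\af^{N+1},\dv F+\sum a_j\dv f_j)$ is lc at the origin. Its boundary has multiplicity at most $N+1$ there. Hence $F$ has multiplicity two and each $f_j$ has multiplicity one. Their initial forms for $w=(1,\dots,1)$ define a quadric $Q$ and hyperplanes $H_j$. By Lemma~\ref{lem:initial}, $(\pp^N,Q+\sum a_jH_j)$ is log Calabi--Yau.

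Suppose that $B$ is reduced. By log canonicity the $H_j$ are independent, so we may take $x_j=f_j$ for $1\leq j\leq N-1$. By adjunction, $Q$ meets the line $\bigcap H_j$ in two distinct points. So $F$ contains either $x_0x_N$, or both $x_0^2$ and $x_N^2$. In both cases $2\deg F=2\deg x_0+2\deg x_N$, and \eqref{eq:canonical} gives $2(K_X+B)\sim0$.

Suppose now that \eqref{eq:nonreduced} holds, and let $\Pi$ be as in Lemma~\ref{lem:quadric}. For $a'\in\Pi$, put $B'=\sum a_j'B_j$. Lemma~\ref{lem:initial}(2), applied to $a$ and to $a'$, gives $B'\sim_\qq B$. Lemma~\ref{lem:initial}(1), adjunction and Lemma~\ref{lem:cox} then show that $(X,B')$ is log Calabi--Yau. As $(X,B)$ is extremal, $a$ is an extreme point of $\Pi$. By Lemma~\ref{lem:quadric}(2), there are exactly two fractional components $B_k$ and $B_l$, both with coefficient $\frac12$. Moreover, we may take $x_j=f_j$ for $1\leq j\leq N$. After completing the square, which respects the grading, $F$ contains $x_0^2$ and $x_kx_l$. By \eqref{eq:canonical}, the class of $2(K_X+B)$ is
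\[
2\deg F-2\deg x_0-\deg x_k-\deg x_l=0.
\]

\medskip
From now on $X$ is toric, and we may assume \eqref{eq:nonreduced}. Let $r$ be the rank of the linear parts of $f_1,\dots,f_N$. By Lemma~\ref{lem:rank}, $r\geq N-2$. If $r=N$, then $\lceil B\rceil$ would be a toric boundary, and the nonzero effective divisor $\lceil B\rceil-B$ would be numerically trivial. So $r\leq N-1$.

\medskip
\noindent\textit{Case 2: $X$ is toric and $r=N-2$.}
Choose coordinates $x_1,\dots,x_{N-2},y,z$ such that the $x_i$ span the linear parts. Let $w=(2,\dots,2,1,1)$. Then $w(f_j)\geq2$ and $|w|=2|B|$, so $A(w)\geq0$ forces $w(f_j)=2$ for all $j$. Thus $\ini_wf_j$ is a linear form in
\[
x_1,\dots,x_{N-2},y^2,yz,z^2.
\]
These $N+1$ functions define a double cover from $\af^N$ to the affine cone over a quadric $Q\subset\pp^N$ of rank three. The cover is \'etale in codimension one, and the forms $\ini_wf_j$ define hyperplanes $H_j\subset\pp^N$. By \cite[Proposition 5.20]{KM98} and inversion of adjunction, a vector $a'\geq0$ of sum $N-1$ lies in $\Pi$ if and only if $(\af^N,\sum a_j'\dv\ini_wf_j)$ is lc. As in Case 1, Lemmas~\ref{lem:initial} and~\ref{lem:cox} show that $a$ is an extreme point of $\Pi$. Lemma~\ref{lem:quadric}(2) gives the result with $d=2$.

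\medskip
\noindent\textit{Case 3: $X$ is toric and $r=N-1$.}
Up to a scalar, there is one linear relation among the linear parts. Number the components so that $f_N$ occurs in this relation, and so that $a_N<1$ if any fractional component occurs in it. We may then take $x_j=f_j$ for $j<N$. The inequalities $A(u)\geq0$ say that
\[
p=\frac1{a_N}(1-a_1,\dots,1-a_{N-1},1)\in\Newt(f_N).
\]
By \eqref{eq:nonreduced}, $p_1+\dots+p_{N-1}=1$. Write $p$ as a convex combination, with positive weights, of exponents of monomials of $f_N$. Call these monomials \textit{active}. For $j<N$, the variable $x_j$ occurs in an active monomial if and only if $B_j$ is fractional.

Suppose first that no active monomial is a power of $x_N$. Since $p_1+\dots+p_{N-1}=1$, every active monomial has the form $x_jx_N^{k_j}$ with $j<N$. The exponent $k_j$ is determined by $\deg x_j$. The classes of all fractional components then lie in the span of $\deg f_N$ and $\deg x_N$. By independence there are exactly two of them, and their coefficients add up to one. If they are $B_j$ and $B_N$, then there is one active monomial, and $a_N=1/k_j$. If they are $B_i$ and $B_j$ with $i,j<N$, then $k_i\neq k_j$ by independence, and
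\[
p_i+p_j=1,\qquad p_ik_i+p_jk_j=1.
\]
If $k_i<k_j$, this forces $k_i=0$ and $1-a_j=p_j=1/k_j$, as required.

Suppose next that $x_N^d$ is active. If $a_N<1$, Lemma~\ref{lem:criterion} would give $B=B_1+\dots+B_{N-1}+\frac1dB_N$, which has complexity less than one. So $a_N=1$. By our numbering, the linear part of $f_N$ involves only variables $x_j$ with $j<N$ and $a_j=1$. Hence no active monomial is linear. As $|p|=2$, all of them are quadratic. As $p_N=1$, some active monomial $x_kx_l$ does not involve $x_N$. Then $2\deg x_N=\deg x_k+\deg x_l$. For $i,j<N$, an active monomial $x_ix_j$ or $x_ix_N$ gives, respectively, the relation
\[
\deg x_i+\deg x_j=\deg x_k+\deg x_l\qquad\text{or}\qquad2\deg x_i=\deg x_k+\deg x_l.
\]
By independence, $B_k$ and $B_l$ are the only fractional components. So $k\neq l$, and the only active monomials are $x_N^2$ and $x_kx_l$. Therefore $a_k=a_l=\frac12$.
\end{proof}

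\begin{proof}[Proof of Corollary~\ref{cor:one}]
Write $B=\sum b_i\Delta_i$ as in Theorem~\ref{thm:main}. Since $X$ is not toric, $c(X,\Delta_i)\geq1$ for all $i$. The weighted average of these numbers is one, so they all equal one. Now apply Theorem~\ref{thm:one}.
\end{proof}

\section{Generalized Bott towers}

The proof of Theorem~\ref{thm:bott} has two parts. We show that lattice points of a half-open zonotope give divisors of small log discrepancy. We then build a tower from these points and the original rays.

\subsection{Divisors of small log discrepancy}
The next proof is modeled on the familiar relation between the ages of an element of a finite linear group and of its inverse.

\begin{lemma}\label{lem:age}
In the setting of Lemma~\ref{lem:discrepancy}, let $u\in[0,1)^N$ be a rational vector with $\sum u_iv_i\in\Lambda$. Then $A(u)\leq c(X,B)$.
\end{lemma}

\begin{proof}
Put $u'=(1,\dots,1)-u$. Let $x^\alpha$ and $x^\beta$ be monomials of $f_j$ that compute $u(f_j)$ and $u'(f_j)$. They have the same degree, so $\alpha_i-\beta_i=\langle\mu,v_i\rangle$ for some character $\mu$. Hence
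\[
u(f_j)+u'(f_j)=|\beta|+\Big\langle\mu,\sum u_iv_i\Big\rangle
\]
is an integer. It is positive, because $\beta\neq0$ and all entries of $u'$ are positive. Therefore
\[
A(u)+A(u')\leq N-\sum a_j=c(X,B).
\]
Since $A(u')\geq0$, the lemma follows.
\end{proof}

\subsection{Towers inside a zonotope}

\begin{definition}
A \textit{Bott system} in a lattice $\Lambda$ consists of saturated sublattices $0=\Lambda_0\subsetneq\dots\subsetneq\Lambda_s=\Lambda$ and subsets $P_k\subset\Lambda_k$, for $1\leq k\leq s$, with the following property. The set $P_k$ has $\rank(\Lambda_k/\Lambda_{k-1})+1$ elements, and their images generate $\Lambda_k/\Lambda_{k-1}$ and add up to zero.
\end{definition}

Consider the subsets of $\bigcup P_k$ that omit at least one element of each $P_k$. The cones they span form the fan of a generalized Bott tower. Indeed, by induction the images of $P_2,\dots,P_s$ in $\Lambda/\Lambda_1$ define such a tower. By \cite[Proposition 7.3.3]{CLS11}, our fan is that of the projectivization of a sum of line bundles over it. The fan has at most $2\rank\Lambda$ rays, and their primitive generators are the elements of $\bigcup P_k$.

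If $\Lambda'\subset\Lambda$ is saturated, then a Bott system in $\Lambda'$, together with arbitrary lifts of a Bott system in $\Lambda/\Lambda'$, is a Bott system in $\Lambda$.

\begin{proposition}\label{prop:lattice}
Let $v_1,\dots,v_N\in\Lambda$ generate $\Lambda_\rr$ as a cone; zeros and repetitions are allowed. Call a vector of $\Lambda$ \emph{admissible} if it is one of the $v_i$, or if it has the form $\sum t_iv_i$ with rational $t_i\in[0,1)$. Then $\Lambda$ has a Bott system consisting of admissible vectors.
\end{proposition}

\begin{proof}
We use induction on the rank. In rank zero there is nothing to prove.

\medskip
\noindent\textit{Step 1: Reduction to a sublattice.}
It suffices to find a set $I$ of indices such that the lattice $\Lambda'=\Lambda\cap\operatorname{span}(v_i\mid i\in I)$ is nonzero and has a Bott system of admissible vectors. Indeed, the images $\bar v_i$ with $i\notin I$ generate $(\Lambda/\Lambda')_\rr$ as a cone, so the inductive hypothesis applies to them. We must lift the resulting vectors to admissible ones. A vector $\bar v_i$ lifts to $v_i$. Any lift of a lattice vector $\sum_{i\notin I}t_i\bar v_i$ has the form $\sum_{i\notin I}t_iv_i+\sum_{i\in I}s_iv_i$ with $s_i\in\qq$. Subtracting $\sum_{i\in I}\lfloor s_i\rfloor v_i$ makes it admissible.

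\medskip
\noindent\textit{Step 2: A relation with equal coefficients.}
Choose a minimal nonempty set $J$ of indices of nonzero vectors that satisfy a relation $\sum_{i\in J}w_iv_i=0$ with positive rational $w_i$. Every proper subset of these vectors is linearly independent. Normalize so that $\max w_i=1$, and let $J_1=\{i\in J\mid w_i=1\}$.

If $J_1=J$, denote the vectors indexed by $J$ by $e_0,\dots,e_k$. Otherwise, denote those indexed by $J_1$ by $e_1,\dots,e_k$, and put $e_0=\sum_{i\in J\setminus J_1}w_iv_i$. In both cases $e_1,\dots,e_k$ are independent members of the given family, and $e_0=-(e_1+\dots+e_k)$ is admissible. Every lattice vector $\sum_{i=0}^kt_ie_i$ with rational $t_i\in[0,1)$ is admissible too. We may subtract $\min t_i$ from all coefficients, so for rational $t_i$ we obtain:
\begin{equation}\label{eq:admissible}
\text{a lattice vector }\sum_{i=0}^kt_ie_i\text{ with }\max t_i-\min t_i<1\text{ is admissible.}
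\end{equation}
If $e_1,\dots,e_k$ generate a saturated sublattice, then the single set $\{e_0,\dots,e_k\}$ is a Bott system in it, and we are done.

\medskip
\noindent\textit{Step 3: The unsaturated case.}
Otherwise, let $e_1,\dots,e_p$ be, after reordering, a minimal subset that generates an unsaturated sublattice. Let $\Lambda'$ be its saturation. By minimality, if one coordinate of a vector $\sum_{i=1}^pt_ie_i\in\Lambda'$ is an integer, then all of them are. So each coordinate embeds $\Lambda'/\langle e_1,\dots,e_p\rangle$ in $\qq/\zz$. This group is thus cyclic of some order $r\geq2$, and it has a generator
\[
z=\sum_{i=1}^pt_ie_i,\qquad t_1=\tfrac1r,\qquad t_i\in\{\tfrac1r,\dots,\tfrac{r-1}r\}.
\]
The relation $rz=\sum rt_ie_i$ shows that $z,e_2,\dots,e_p$ is a basis of $\Lambda'$.

Let $\theta_1>\dots>\theta_s=\frac1r$ be the distinct values of the $t_i$. Put
\[
I_l=\{i\mid t_i=\theta_l\},\qquad z_l=z-\sum_{i\in I_1\cup\dots\cup I_l}e_i.
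\]
Consider, in this order, the sets
\[
\{z,-z\},\qquad\{z_l\}\cup\{e_i\mid i\in I_l\}\quad(1\leq l<s),\qquad\{e_i\mid i\in I_s\},
\]
where the last one is omitted if $I_s=\{1\}$. We claim that they form a Bott system in $\Lambda'$.

For $0\leq l<s$, let $L_l$ be generated by $z$ and the $e_i$ with $i\in I_1\cup\dots\cup I_l$. Since $1\in I_s$, these vectors are part of our basis, so $L_l$ is saturated. For $1\leq l<s$, the quotient $L_l/L_{l-1}$ has basis $\{e_i\mid i\in I_l\}$, and $z_l$ maps to the negative of their sum. The quotient $\Lambda'/L_{s-1}$ has basis $\{e_i\mid i\in I_s\setminus\{1\}\}$. In it, the relation $rz=\sum rt_ie_i$ becomes $\sum_{i\in I_s}e_i=0$. This proves the claim.

Finally, the $e_i$ are admissible, and $\pm z$ are admissible by \eqref{eq:admissible}. All coefficients of $z_l$, including the zero ones, lie in $[\theta_l-1,\theta_l)$. So $z_l$ is also admissible by \eqref{eq:admissible}. Step 1 concludes the proof.
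\end{proof}

\begin{theorem}\label{thm:toric-bott}
Let $(X,B)$ be an $n$-dimensional log Calabi--Yau pair of complexity $c\leq1$, with $X$ toric. Then there is a crepant toric birational map from $(X,B)$ to a log Calabi--Yau pair $(Y,B_Y)$ on a generalized Bott tower. It extracts only divisors of log discrepancy at most $c$, and $c(Y,B_Y)\leq(2n+1)c$.
\end{theorem}

\begin{proof}
Apply Proposition~\ref{prop:lattice} to the ray generators of $X$, and let $Y$ be the resulting tower. The identity of the torus gives a birational map $X\dashrightarrow Y$. Since $K_X+B\sim_\qq0$, there is a sub-pair $(Y,B_Y)$ crepant to $(X,B)$. A prime divisor of $Y$ that is exceptional over $X$ corresponds to an admissible vector other than the $v_i$. By Lemmas~\ref{lem:discrepancy} and~\ref{lem:age}, its log discrepancy is at most $c\leq1$. So $B_Y$ is effective, and $(Y,B_Y)$ is log Calabi--Yau.

Let $b$ be the sum of the coefficients of the components of $B$ that meet the torus. On both $X$ and $Y$, the complexity is the sum of the log discrepancies of the invariant prime divisors, minus $b$. At most $2n$ invariant divisors of $Y$ are exceptional over $X$. Hence $c(Y,B_Y)\leq c+2nc$.
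\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bott}]
If $(X,B)$ has index $m$, the complexities of its crepant models lie in $\frac1m\zz_{\geq0}$. So some crepant model has complexity exactly $c$. Its underlying variety is toric by Theorem~\ref{thm:known}(1), and Theorem~\ref{thm:toric-bott} applies.
\end{proof}

\section{Examples and questions}

In the examples, $n\geq2$ and $H_i=\{x_i=0\}$ denotes a coordinate hyperplane or its restriction.

\begin{example}\label{ex:sharp}
The bound in Theorem~\ref{thm:main} is attained. Let $0\leq k\leq n$, and let $C\subset\pp^n$ be a general hypersurface of degree $d>k+1$. Put
\[
B=H_1+\dots+H_{n-k}+\tfrac{k+1}dC.
\]
Then $(\pp^n,B)$ is a dlt log Calabi--Yau pair of coregularity $k$, with $n+1-k$ components. It is extremal by Lemma~\ref{lem:criterion}.
\end{example}

\begin{example}\label{ex:stability}
The bounds in Corollary~\ref{cor:stability} are attained. Let $C\subset\pp^n$ be general of degree $d+1$, let $t\in[0,1]$ be rational, and put
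\[
B=H_1+\dots+H_n+(1-t)H_0+\tfrac t{d+1}C.
\]
The complexity is $c=\frac{td}{d+1}$. Every boundary in a decomposition of $B$ has the same form, and the extremal ones are those with $t=0$ and $t=1$. So the monic boundaries of degree at most $d$ have weight exactly $1-t=1-\frac{d+1}dc$.

Next, let $Q=\{x_0x_1+x_2^2+\dots+x_n^2=0\}$. For rational $c\in[0,1)$, the log Calabi--Yau boundary
\[
B=H_2+\dots+H_n+(1-c)(H_0+H_1)+cQ
\]
has complexity $c$. Every boundary in a decomposition contains $H_2+\dots+H_n$. The equation of $Q$ contains neither $x_0^2$ nor $x_1^2$, so the only monic boundary that can occur is $H_0+\dots+H_n$. Its weight is at most $1-c$.
\end{example}

\begin{example}\label{ex:one}
Every $d\geq2$ occurs in Theorem~\ref{thm:one}. On $\pp^1\times\pp^1$, let $F_0,F_1$ be distinct fibers of one ruling and let $G$ be a fiber of the other. Let $C\in|F_0+dG|$ be general. Then $F_0+G+(1-\frac1d)F_1+\frac1dC$ is a dlt log Calabi--Yau boundary of complexity one. It is extremal by Lemma~\ref{lem:criterion}.

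Fractional components also occur on non-toric varieties. For $n\geq3$, take
\[
X=\{x_0^2=x_1x_2+x_3^2+\dots+x_{n+1}^2\}\subset\pp^{n+1},\qquad B=\tfrac12(H_1+H_2)+H_3+\dots+H_{n+1}.
\]
By Lemma~\ref{lem:quadric}(1) and inversion of adjunction, $(X,B)$ is an extremal log Calabi--Yau pair of complexity one.
\end{example}

\begin{example}\label{ex:bott}
The ranges in Theorems~\ref{thm:bott} and~\ref{thm:toric-bott} cannot be enlarged. Let $(X,B)$ be a log Calabi--Yau pair with $X$ $\qq$-factorial and $\Cl(X)_\qq\cong\qq$. Assume that every exceptional divisor over $X$ has log discrepancy greater than one. Then a crepant birational map to a projective pair $(Y,B_Y)$ with $B_Y\geq0$ extracts no divisor. It contracts none either, because $\Cl(Y)_\qq\neq0$. An ample divisor on $Y$ then corresponds to an ample divisor on $X$, so the map is an isomorphism.

First, let $X$ be a smooth quadric of dimension $n\geq3$, and let $B$ be one third of the sum of $3n$ general hyperplane sections. The assumption holds by \cite[Corollary 2.31]{KM98}. So $(X,B)$ has birational complexity one and has no crepant model on a toric variety.

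Second, let $X=\pp(1,1,1,2)$, let $t\in(0,1)$ be rational, and let $k$ be large. Let $B$ consist of $k$ general members of $|\mathcal O(1)|$ with coefficient $\frac tk$, and $k$ general members of $|\mathcal O(2)|$ with coefficient $\frac{5-t}{2k}$. The blow-up of the singular point is a log resolution. The log discrepancy of its exceptional divisor and the complexity of $(X,B)$ both equal $\frac{3-t}2>1$, so the assumption holds again. Letting $t$ tend to one, we obtain pairs on a toric variety, of complexity arbitrarily close to one, that have no smooth crepant model.
\end{example}

Above complexity one, Lemma~\ref{lem:criterion} and Theorem~\ref{thm:main} detect and constrain the extremal pairs, but they do not list them. Theorem~\ref{thm:ELY} suggests the next range to examine.

\begin{question}
Fix $c<2$. Is the number of fractional components of an extremal log Calabi--Yau pair of complexity at most $c$ bounded in terms of $c$ alone?
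\end{question}

\end{document}
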